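# Almost Anosov structures extend in class $C^1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the almost Anosov structure induced by a Birkhoff section extends to an Anosov flow of class $C^1$, answering a question of Shannon. The derivative of the generating vector field can be given the modulus of continuity $1/\log(1/r)$. No better modulus is possible, and no extension preserves a continuous volume form.

## 1. Introduction

A transitive topologically Anosov flow on a closed 3-manifold has a Birkhoff section with pseudo-Anosov first return map [Fr, Br]. The measured foliations of this map give a smooth atlas on the complement of the boundary orbits, in which the flow is affine and uniformly hyperbolic. Shannon [Sh] calls this an *almost Anosov structure*.

He proves that the flow is orbitally equivalent to a smooth Anosov flow. His proof replaces a neighborhood of each boundary orbit by a surgery of Goodman type [Go], and then recognizes the resulting flow from its action on a fundamental group. The equivalence obtained is only a homeomorphism. This led him to the following problem [Sh, Question 1.4].

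**Question 1.1.** Let $\Gamma$ be the set of singular orbits of an almost Anosov structure. Can the flow be sent to an Anosov flow of class $C^r$, $r\ge1$, by an orbital equivalence that is a diffeomorphism off $\Gamma$?

The available evidence pointed to a negative answer. Gerber and Katok [GK] showed that the analogous statement fails for pseudo-Anosov homeomorphisms, already in class $C^1$. For flows, [Sh, Remark 1.5] reports an unpublished argument of Bonatti excluding $C^{1+\alpha}$ for every $\alpha>0$. The case $r=1$ is left open there.

We show that the answer is positive for $r=1$, and we find the exact threshold. Put
$$\ell(r)=\frac1{\log(1/r)}.$$
A $C^1$ vector field has *logarithmic modulus* if its derivative has modulus of continuity $O(\ell)$. It has *sublogarithmic modulus* if that modulus is $o(\ell)$. As in [Sh], when Birkhoff sections are involved we take $M$ orientable and the boundary orbits with orientable local invariant manifolds.

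**Theorem A.** *Let $(\phi,M,\Gamma)$ be one of the following.*

1. *A transitive topologically Anosov flow, with the almost Anosov structure induced on $M\setminus\Gamma$ by a Birkhoff section with boundary $\Gamma$.*
2. *The result of Fried surgeries on a $C^\infty$ Anosov flow, transitive or not, along a finite set $\Gamma$ of periodic orbits with orientable local invariant manifolds. Here $M\setminus\Gamma$ keeps its original smooth structure.*

*Then there are an Anosov flow $(\psi,N)$, generated by a $C^1$ vector field $Y$ with logarithmic modulus, and an orbital equivalence $H:(\phi,M)\to(\psi,N)$ that is a $C^\infty$ diffeomorphism off $\Gamma$. The field $Y$ is $C^\infty$ off $H(\Gamma)$.*

**Theorem B.** *In case 1, suppose that $\Gamma\neq\emptyset$. Let $H$ be any orbital equivalence onto the Anosov flow of a $C^1$ vector field $Y$, such that $H$ is a $C^1$ diffeomorphism off $\Gamma$. Then:*

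1. *$Y$ preserves no continuous volume form;*
2. *$Y$ does not have sublogarithmic modulus.*

The second item contains the statement attributed to Bonatti. The first shows that an analogue of the Gerber–Katok obstruction does hold for conservative flows.

**Corollary 1.2.** *In case 1, the flow has a $C^1$ Anosov model in which the multipliers of all periodic orbits are, up to sign, integer powers of the stretching factor of the section. This model preserves a measure whose density lies between two positive constants.*

**Remark 1.3.** By structural stability, a $C^\infty$ vector field that is $C^1$-close to $Y$ is Anosov and orbitally equivalent to $Y$. So Theorem A also yields smooth hyperbolic models, without cone fields or the rigidity of pseudo-Anosov maps. For non-transitive flows, the closest earlier result I know is that of Iakovoglou [Ia], who proved that Fried surgery preserves expansivity.

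**Remark 1.4.** These results sharpen Shannon's existence theorem; they do not reach the larger problems around it. In particular, they give no hyperbolic model for a non-transitive flow outside case 2. We also treat Question 1.1 only for the two kinds of structure listed, and not for every atlas allowed by [Sh, Definition 4.1].

### Outline of the construction

Near a singular orbit, the flow consists of the four quadrants of a smooth saddle, glued with a shift along the orbit. We undo the shift inside one quadrant, using a function of $\log x/\log y$. This changes the vector field by a relative amount of order $\ell(r)$.

Spreading a fixed distortion over many scales is a standard device in $C^1$ dynamics. It is not enough here, because differentiating the large coordinate with respect to the small one produces unbounded terms. We therefore split the correction in two, so that at each point its leading term affects only the smaller of the two transverse coordinates.

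### Description of the content

Section 2 gives a common local model for the two cases of Theorem A. Section 3 constructs the smoothing chart. Section 4 proves Theorem A and Corollary 1.2, and Section 5 proves Theorem B.

## 2. Preliminaries

### 2.1. The linear Poincaré flow

The *normal bundle* of a non-singular vector field $Y$ on $N$ is $TN/\mathbb RY$. The derivative of the flow induces on it the *linear Poincaré flow*, which is only reparametrized when $Y$ is multiplied by a positive function.

We use Doering's criterion [Do, Proposition 1.1]. A non-singular $C^1$ vector field on a closed manifold is Anosov if and only if its linear Poincaré flow preserves a continuous splitting into a uniformly contracted bundle and a uniformly expanded bundle.

### 2.2. Twisted saddles

Let $B=(-\delta,\delta)^2\times\mathbb R/\mathbb Z$, with coordinates $(x,y,z)$ and core $\gamma_0=\{x=y=0\}$. Write $r=\max(|x|,|y|)$. We shrink $\delta$ whenever necessary. Consider
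$$X=xa\,\partial_x+yb\,\partial_y+\partial_z,\tag{1}$$
where $a,b$ are smooth near $\overline B$, with $a=-\alpha<0$ and $b=\beta>0$ constant on $\gamma_0$. We may assume that $a<-\alpha/2$ and $b>\beta/2$ on $B$.

Let $\sigma\in\mathbb R$, and suppose that $a,b$ are invariant under $z\mapsto z+\sigma$.

**Definition 2.1.** The *twisted saddle* $B_\sigma$ is obtained by cutting $B\setminus\gamma_0$ along $\{x>0,\ y=0\}$, and gluing the point $(x,0,z)$ of the fourth quadrant to the point $(x,0,z+\sigma)$ of the first.

The functions $x,y$, the closed form $dz$ and the field $X$ are well defined on $B_\sigma$. The *model norm* on the normal bundle of $X$ makes $\partial_x,\partial_y$ orthonormal. The *meridian* of $B_\sigma$ is the class $\mu$ of a loop that winds once counterclockwise in the $(x,y)$-plane and satisfies
$$\int_\mu dz=-\sigma.\tag{2}$$
The manifold $B_\sigma$ depends only on $\sigma$ modulo $1$, whereas its meridian depends on the real number $\sigma$.

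### 2.3. Fried structures

Let $\phi$ be a continuous non-singular flow on a closed 3-manifold $M$. Let $\Gamma$ be a finite union of periodic orbits, each with a tubular neighborhood.

**Definition 2.2.** A *Fried structure* along $\Gamma$ consists of a smooth atlas on $M\setminus\Gamma$ and a smooth non-singular vector field $X$ with the same oriented orbits as $\phi$, such that:

- **(F1)** Each $\gamma\subset\Gamma$ has a punctured neighborhood diffeomorphic to a twisted saddle. Under this diffeomorphism, $X$ takes the form (1), convergence to $\gamma$ means $r\to0$, and the meridian of $\gamma$ is $\pm\mu$.
- **(F2)** The linear Poincaré flow of $X$ preserves a continuous splitting into two line bundles. This splitting is uniformly hyperbolic for a norm that equals the model norm near $\Gamma$.

**Proposition 2.3.** *Both structures in Theorem A are Fried structures. In case 1, one has $a\equiv-\beta$, $b\equiv\beta$ and $\sigma\ne0$ at every boundary orbit.*

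*Proof.* In case 1, let $0<\lambda<1$ be the stretching factor of the section $\Sigma$. At a boundary orbit $\gamma$, let $p\ge1$ be the number of boundary components, $n\ge1$ the linking number and $m\neq0$ the multiplicity. We use the following description from [Sh, §§4.1–4.2].

- On $M\setminus\Gamma$ the orbits are tangent to a smooth field $X_\Gamma$. Its flow scales the stable and unstable bundles by exactly $\lambda^t$ and $\lambda^{-t}$ in the suspension metric.
- Near $\gamma$ there are four quadrant charts, glued as in Definition 2.1 with shift $m/n$. In these charts,
$$X_\Gamma=\big(x\log\lambda,\ -y\log\lambda,\ 1/np\big).$$
- In the same charts the stable and unstable bundles are spanned by $\partial_x$ and $\partial_y$. The section is $\{z\in\frac1{np}\mathbb Z\}$, with metric $dx^2+dy^2$.

Multiply $X_\Gamma$ by a smooth positive function equal to $np$ near $\gamma$. This gives (1) with $\alpha=\beta=np|\log\lambda|$, and (F2) holds.

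The meridian of $\gamma$ winds once through the four quadrants. So there is a unique $\sigma\equiv m/n\pmod 1$ for which it equals $\pm\mu$. Its algebraic intersection with $\Sigma$ is $\pm pm$, and is also $\pm np\int_\mu dz$. Hence $|\sigma|=|m|/n\neq0$.

In case 2, choose coordinates in the original manifold in which the local invariant manifolds are $\{y=0\}$ and $\{x=0\}$. Rescale time so that $\dot z=1$. Multiplying $x$ and $y$ by suitable positive functions of $z$ makes $a$ and $b$ constant on the core.

Fried surgery leaves the complement of the orbit unchanged, and adds an integer multiple of the longitude to the meridian. This gives (F1) with $\sigma\in\mathbb Z$. Condition (F2) is inherited from the original Anosov flow. ∎

## 3. Smoothing a twisted saddle

**Proposition 3.1.** *For small $\delta$, there is a $C^\infty$ diffeomorphism $\Psi=(x',y',z')$ from $B_\sigma$ onto a punctured neighborhood of $\gamma_0$ in $\mathbb R^2\times\mathbb R/\mathbb Z$ with the following properties.*

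1. *It changes $r$ by a bounded factor, and sends $\mu$ to the standard meridian of $\gamma_0$.*
2. *The function $h=X(z')$ takes values in $[\frac12,2]$. The field $Y=\Psi_*(X/h)$ extends over $\gamma_0$ as a $C^1$ vector field with logarithmic modulus, and has the same 1-jet along $\gamma_0$ as (1).*
3. *The map induced by $D\Psi$ on normal bundles is bounded and has bounded inverse.*

### 3.1. The chart

Fix a smooth function $A:\mathbb R\to[0,1]$ that vanishes outside $[\frac25,\frac35]$ and equals $1$ on $[\frac49,\frac59]$. Define a second smooth function by
$$C(s)=\begin{cases}A(s)-1,&s\le\frac12,\\[2pt] 0,&s\ge\frac12.\end{cases}$$
In the open first quadrant, put
$$u=-\log x,\qquad v=-\log y,\qquad L=u+v,\qquad s=u/L,$$
and define
$$\Psi(x,y,z)=\big(xe^{-\alpha\sigma A(s)},\ y,\ z+\sigma C(s)\big).\tag{3}$$
On the other three quadrants, let $\Psi$ be the identity.

Near a point of the positive $y$-axis, $s$ is close to $1$ and (3) is the identity. Near a point of the positive $x$-axis, $s$ is close to $0$ and (3) is the translation $z\mapsto z-\sigma$, which cancels the gluing. So $\Psi$ is smooth on $B_\sigma$.

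In logarithmic coordinates, (3) reads
$$(u,v,z)\longmapsto\big(u+\alpha\sigma A(s),\ v,\ z+\sigma C(s)\big).\tag{4}$$
Every derivative of $s$ of positive order in these coordinates is $O(1/L)$. For small $\delta$, the first component is therefore increasing in $u$, with derivative close to $1$, and it differs from $u$ by a bounded amount. Thus $\Psi$ is a diffeomorphism onto a punctured neighborhood of $\gamma_0$, and it changes $r$ by a bounded factor.

Going counterclockwise through the first quadrant, $C$ passes from $-1$ to $0$. By (2),
$$\int_\mu dz'=-\sigma+\sigma=0.$$
This proves item 1.

### 3.2. Regularity of the vector field

Outside the wedge $K=\{\frac25\le s\le\frac35\}$, the map $\Psi$ is locally a symmetry of (1). All the estimates below concern $K$, where
$$\min(x,y)\ge r^{3/2},\qquad 1/L\le\ell(r).\tag{5}$$
Set
$$\kappa=X(s)=\frac{-a(1-s)+bs}{L}.$$
Then $h=1+\sigma C'\kappa=1+O(\ell(r))$, and
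$$Y=x'\hat a\,\partial_{x'}+y'\hat b\,\partial_{y'}+\partial_{z'},\qquad \hat a=\frac{a-\alpha\sigma A'\kappa}{h},\qquad \hat b=\frac bh.$$
For $s\le\frac12$ we have $A'=C'$. For $s\ge\frac12$ we have $C'=0$ and $h=1$. It follows that
$$\hat a+\alpha=\frac{a+\alpha}{h}+f,\qquad \hat b-\beta=\frac{b-\beta}{h}+g,\tag{6}$$
where
$$f=-\alpha\sigma(A'-C')\kappa,\qquad g=-\beta\sigma C'\kappa/h.$$
The functions $A$ and $C$ were chosen to ensure that
$$x\le y\ \text{ on }\operatorname{supp}f,\qquad y\le x\ \text{ on }\operatorname{supp}g.\tag{7}$$

Write $F=O_2(w)$ if $F$ and its derivatives of order at most two in $(u,v,z)$ are $O(w)$ on $K$. The map (4) and its inverse have bounded first and second derivatives. So the notation means the same in the logarithmic coordinates $(u',v',z')$ of the target. We have
$$a+\alpha,\ b-\beta=O_2(r),\qquad h^{\pm1}=O_2(1),\qquad f,\ g=O_2(\ell(r)).$$

Let $G$ be the difference between $Y$ and the smooth field (1), written in the target coordinates. It is smooth off $\gamma_0$ and vanishes outside $\Psi(K)$. By (6),
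$$G=x'(f_0+f)\,\partial_{x'}+y'(g_0+g)\,\partial_{y'},\qquad f_0,\ g_0=O_2(r).$$

Recall that $\partial_{x'}=-(x')^{-1}\partial_{u'}$ and $\partial_{y'}=-(y')^{-1}\partial_{v'}$. By (5), the first derivatives of $x'f_0$ and $y'g_0$ are $O(r^2/r^{3/2})$. By (7), the first derivatives of $x'f$ and $y'g$ are $O(\ell(r))$. Using (5) again for the second derivatives, we obtain
$$|G|=O(r\,\ell(r)),\qquad |DG|=O(\ell(r)),\qquad |D^2G|=O(r^{-2}).\tag{8}$$
Hence $G$ extends by zero to a $C^1$ field, with $DG=0$ on $\gamma_0$.

To estimate the modulus, take two points at a small distance $d$, and let $r$ be the larger of their two radii.

- If $d\le r^3$, the segment joining them stays at radius at least $r/2$. By (8), $DG$ varies by $O(d\,r^{-2})=O(d^{1/3})$.
- If $d>r^3$, both values of $DG$ are $O(\ell(d^{1/3}))=O(\ell(d))$.

This proves item 2.

### 3.3. The normal bundle

The forms
$$\omega_1=dx'-x'\hat a\,dz',\qquad \omega_2=dy'-y'\hat b\,dz'$$
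annihilate $Y$, and are dual to $\partial_{x'},\partial_{y'}$ on its normal bundle. On the planes spanned by $\partial_x,\partial_y$,
$$\Psi^*\omega_1=e^{-\alpha\sigma A}dx-\sigma x'(\alpha A'+\hat aC')\,ds,\qquad \Psi^*\omega_2=dy-\sigma y\hat bC'\,ds.$$
Here $|ds|=O\big(\ell(r)/\min(x,y)\big)$.

For $s\le\frac12$, equation (6) gives $\alpha A'+\hat aC'=C'(\hat a+\alpha)=O(r)$. By (5), the first error term is then $O(r^{1/2})$. For $s\ge\frac12$ we have $x\le y$, so it is $O(\ell(r))$. The second error term is $O(\ell(r))$, because $y\le x$ wherever $C'\ne0$.

The induced map on normal bundles therefore has matrix
$$\operatorname{diag}(e^{-\alpha\sigma A},1)+O(\ell(r)).$$
This proves item 3, and with it Proposition 3.1. ∎

## 4. Construction of the $C^1$ models

By Proposition 2.3, it is enough to prove Theorem A for an arbitrary Fried structure.

### 4.1. The model and its hyperbolicity

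Put $M_0=M\setminus\Gamma$. Use the charts of Proposition 3.1 to attach a core circle to each end of $M_0$. The result is a closed smooth manifold $N$ that contains $M_0$ as a dense open submanifold.

Choose a smooth function $\rho:M_0\to[\frac12,2]$ equal to $1/h$ near each end. Then $Y=\rho X$ extends to a non-singular $C^1$ field on $N$ with logarithmic modulus. Let $\psi$ be its flow.

**Proposition 4.1.** *The flow $\psi$ is Anosov.*

*Proof.* By item 3 of Proposition 3.1, the norm in (F2) is uniformly equivalent on $M_0$ to a continuous norm on the normal bundle of $Y$ over $N$. The time change is bounded above and below. So the splitting in (F2) is uniformly hyperbolic for $\psi$ in this continuous norm.

At a point of a core circle, every limit of stable lines satisfies the same forward contraction estimate, by continuity. The return map along the core has derivative $\operatorname{diag}(e^{-\alpha},e^{\beta})$, so the limit is the line of $\partial_{x'}$. In the same way, the unstable lines converge to the line of $\partial_{y'}$.

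The splitting thus extends continuously and invariantly to $N$, with the same estimates. Doering's criterion applies. ∎

### 4.2. Equivalence with the original flow

The identity of $M_0$ need not extend continuously over $\Gamma$, a difficulty stressed in [Sh, §3]. We correct it by sliding along orbits. The averaging used below is the classical one from the proof of structural stability.

**Proposition 4.2.** *There is a continuous function $\tau_0:M_0\to\mathbb R$ such that:*

1. *$t\mapsto t+\tau_0(\psi_tp)$ is strictly increasing for every $p\in M_0$;*
2. *$H_0(p)=\psi_{\tau_0(p)}(p)$ extends to an orbital equivalence $(\phi,M)\to(\psi,N)$.*

*Proof.* On $M_0$, write $\phi_t(p)=\psi_{\theta(p,t)}(p)$. Here $\theta$ is a continuous additive cocycle, and each $\theta(p,\cdot)$ is an increasing homeomorphism of $\mathbb R$.

*Step 1: A cocycle on $M$.* Let $\gamma\subset\Gamma$ have period $T_\gamma$. Take a small closed tubular neighborhood $V$ of $\gamma$ in $M$, so that $Y(z')=1$ on $V\setminus\gamma$. Choose a continuous map $w:V\to\mathbb R/\mathbb Z$ satisfying
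$$w(\phi_tp)=w(p)+t/T_\gamma\qquad(p\in\gamma).$$
After shrinking $V$, the increment of $w$ is at least $\frac12$ along every orbit segment in $V$ of duration $T_\gamma$.

Both $w$ and $z'$ induce surjections $H_1(V\setminus\gamma)\to\mathbb Z$ that kill the meridian. So $w$ is homotopic to $z'$ or to $-z'$.

There are orbit segments in $V$ with both endpoints on $\partial V$ that pass arbitrarily close to $\gamma$. Along them the increment of $w+z'$ tends to $+\infty$. A real lift of $w+z'$ would be bounded on $\partial V$, so none exists. Hence $w-z'$ has a real lift.

Do this for every $\gamma$, and extend the lifts to a continuous function $\tau_1$ on $M_0$. Put
$$c(p,t)=\theta(p,t)+\tau_1(\phi_tp)-\tau_1(p).$$
Along a segment in $V\setminus\gamma$, this is the increment of $w$. So $c$ extends to a continuous cocycle over $(\phi,M)$.

*Step 2: There is $T>0$ with $c(\cdot,T)>0$ on $M$.* Otherwise, a limit of orbit averages gives an invariant probability measure with $\int c(\cdot,1)\le0$. There is then an ergodic one.

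For the measure carried by $\gamma$, the integral is $1/T_\gamma>0$. For any ergodic measure not carried by $\Gamma$, a typical orbit spends a positive proportion of time in some compact subset of $M_0$. Then $\theta(p,t)$ grows at least linearly, while $\tau_1$ is bounded at the times of visit. By the ergodic theorem the integral is again positive, a contradiction.

*Step 3: Averaging.* Define
$$\tau_0(p)=\tau_1(p)+\frac1T\int_0^Tc(p,t)\,dt.$$
The cocycle identity gives $H_0(\phi_tp)=\psi_{e(p,t)}(H_0p)$, where
$$e(p,t)=\theta(p,t)+\tau_0(\phi_tp)-\tau_0(p)=\frac1T\int_0^tc(\phi_{t'}p,T)\,dt'.$$
By Step 2, $e(p,\cdot)$ is an increasing homeomorphism of $\mathbb R$. This proves item 1.

On a periodic orbit, $e$ sends the $\phi$-period to the $\psi$-period. So $H_0$ maps every orbit in $M_0$ bijectively onto itself. By invariance of domain, it is a homeomorphism of $M_0$.

*Step 4: Extension over $\Gamma$.* The homeomorphism $H_0$ permutes the ends of $M_0$. It preserves an oriented orbit converging to $\gamma$, so it fixes the end at $\gamma$. Choose a neighborhood $V'=\{r\le\delta'\}\subset V$ with $H_0(V'\setminus\gamma)\subset V$.

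The map
$$\bar w(p)=w(p)+\frac1T\int_0^Tc(p,t)\,dt$$
is continuous on $V$, and restricts to a homeomorphism $\gamma\to\mathbb R/\mathbb Z$. Along orbit segments in $V'\setminus\gamma$, both $\bar w$ and $z'\circ H_0$ have increment $e$. Their difference
$$\Delta=z'\circ H_0-\bar w$$
is therefore constant on these segments.

Suppose that $p$ lies far enough along an orbit in $\{y=0\}$. Then $p$ and $H_0(p)$ belong to one half-orbit contained in $V$, so
$$z'(H_0p)=z'(p)+\tau_0(p)=\bar w(p).$$
Hence $\Delta=0$ on $\{y=0\}$.

A point close to $\gamma$ with $x\ne0$ flows backward inside $V'$ to a point with $|x|=\delta'$ and $|y|$ small. Thus $\Delta\to0$ at $\gamma$ through such points. By continuity, the same holds through points with $x=0$.

It follows that $H_0$ extends continuously by sending $p\in\gamma$ to $(0,0,\bar w(p))$. The extension is a continuous bijection between closed manifolds, and it preserves oriented orbits. ∎

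### 4.3. Smoothing the equivalence

**Lemma 4.3.** *For every continuous $\varepsilon:M_0\to(0,1]$, there is a smooth function $\tau$ on $M_0$ with $|\tau-\tau_0|<\varepsilon$ and $1+Y\tau>0$.*

*Proof.* We first arrange that the difference quotients of $t\mapsto t+\tau_0(\psi_tp)$ have a positive lower bound near every point. Take a locally finite family of compact flow boxes $D_i\times[0,t_i]$, $i\ge1$, whose interiors cover $M_0$.

In each box in turn, replace the current function $F$ by
$$(1-\chi_i)F+\chi_iF^{\rm aff}.$$
Here $F^{\rm aff}$ is affine on each orbit segment of the box and has the same end values as $F$. The continuous function $\chi_i:D_i\to[0,\frac12]$ is positive exactly on the interior of $D_i$. We take it so small that the change is less than $2^{-i-1}\varepsilon$.

Each replacement preserves continuity and strict monotonicity. It creates a local positive lower bound in the interior of the box, and at most halves the bounds already obtained. By local finiteness, the process yields a function $F$ with the desired property.

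Now mollify $F$ in flow-box coordinates. On the support of each member $\zeta_i$ of a smooth partition of unity, this gives a smooth function $F_i$ that is as close to $F$ as we wish. Moreover $1+YF_i$ has a positive lower bound there that does not depend on the precision.

For $\tau=\sum\zeta_iF_i$ we have
$$1+Y\tau=\sum\zeta_i(1+YF_i)+\sum(Y\zeta_i)(F_i-F).$$
This is positive when the approximations are sufficiently fine. ∎

### 4.4. Proofs of Theorem A and Corollary 1.2

Apply Lemma 4.3 with $\varepsilon$ tending to zero at $\Gamma$, and set
$$H(p)=\psi_{\tau(p)}(p).$$
The flow $\psi$ is smooth on $M_0$, so $H$ is smooth there. Its derivative is invertible on the normal bundle, and sends $Y$ to $(1+Y\tau)Y$. Hence $H$ is a local diffeomorphism.

Along each orbit, $H$ is increasing and differs from $H_0$ by a flow time of at most $1$. So it maps each orbit bijectively onto itself, and is a diffeomorphism of $M_0$. Since $\varepsilon\to0$ at $\Gamma$, it has the same continuous extension as $H_0$. Together with Proposition 4.1, this proves Theorem A. ∎

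In case 1, a periodic orbit outside $\Gamma$ that meets the section $k$ times has multipliers $\pm\lambda^{k}$ and $\pm\lambda^{-k}$. The diffeomorphism $H$ preserves them. A core circle has multipliers $\lambda^{np}$ and $\lambda^{-np}$.

The product of the two transverse measures of the return map is an invariant area density on the normal bundle over $M_0$. By item 3 of Proposition 3.1, it is bounded above and below on $N$. Its product with the time measure of $Y$ is the required invariant measure. This proves Corollary 1.2. ∎

## 5. Obstructions to further regularity

We now prove Theorem B. Let $\psi$ be the flow of $Y$, and use $H$ to identify $M$ with the manifold carrying $\psi$. The two $C^1$ structures agree off $\Gamma$.

Fix $\gamma\subset\Gamma$. By Proposition 2.3, a punctured neighborhood of $\gamma$ is a twisted saddle with
$$X=-\beta x\,\partial_x+\beta y\,\partial_y+\partial_z,\qquad\sigma\neq0.$$
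For a local real branch of $z$, the functions
$$\xi=xe^{\beta z},\qquad \eta=ye^{-\beta z}$$
are first integrals. Their level sets are the weak unstable and weak stable plaques, respectively.

Take a small smooth disk $D$ transverse to $Y$ at a point $o\in\gamma$, with return map $P$. The weak foliations cut $D$ in two foliations tangent to continuous line fields. The map $P$ preserves each of the four separatrices of $o$.

Choose points $p_\pm$ on the two stable separatrices and $q_\pm$ on the two unstable ones. For numbers $F^{ij}$ indexed by the pairs $(p_i,q_j)$, write
$$[F]=F^{++}-F^{-+}+F^{--}-F^{+-}.$$
This alternating sum vanishes on any expression of the form $f^i+g^j$. It is a local version of the dynamical cross-ratio (cf. [Ot]).

### 5.1. Invariant volumes

Suppose that $Y$ preserves a continuous volume form. Contraction with $Y$ gives an invariant transverse area density. Off $\Gamma$, its ratio to the area density of the pseudo-Anosov return map is a continuous invariant function. By transitivity this function is constant. We normalize so that the area is $|d\xi\wedge d\eta|$ near $\gamma$.

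Place the four points $p_\pm,q_\pm$ at arclength $d$ from $o$. Let $R^{ij}\subset D$ be the foliated rectangle with corners $o,p_i,q_j$. Since the line fields and the area density are continuous,
$$\operatorname{area}(R^{ij})=(k+o(1))\,d^2,$$
with the same $k>0$ for all four rectangles. Therefore
$$[\log\operatorname{area}R]\longrightarrow0\qquad(d\to0).\tag{9}$$

We compute the same areas in the twisted saddle. Choose a real branch of $z$ on $R^{ij}\setminus\{o\}$. Along the stable side, $|\xi|$ is strictly monotone and satisfies $\xi\circ P=e^{-\beta}\xi$. Indeed, an orbit segment from a point to its first return, closed up along the separatrix, is a longitude, and $dz$ has integral $1$ on it.

So $\xi$ tends to zero at $o$ along the stable side. Similarly, $\eta$ tends to zero at $o$ along the unstable side. It follows that
$$\operatorname{area}(R^{ij})=|\xi(p_i)|\,|\eta(q_j)|=|x(p_i)|\,|y(q_j)|\,e^{-\beta t^{ij}},$$
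where $t^{ij}$ is the integral of $dz$ from $p_i$ to $q_j$ along the two outer sides of the rectangle.

The four outer paths, taken with alternating signs, form a meridian. By (2),
$$[\log\operatorname{area}R]=-\beta[t]=\pm\beta\sigma\neq0$$
for every small $d$. This contradicts (9), and proves item 1.

### 5.2. The modulus of continuity

Suppose that $Y$ has sublogarithmic modulus. By the variational equation and Gronwall's inequality, $DP$ also has a nondecreasing modulus of continuity $\omega=o(\ell)$.

Keep $p_\pm,q_\pm$ fixed. For large $n$, the inclination lemma [KH] gives a point $\zeta=\zeta_n^{ij}$ on the local unstable curve of $p_i$ with the following properties. Its first $n$ iterates stay in $D$, and $P^n\zeta$ lies on the local stable curve of $q_j$. For some $\vartheta<1$ and all $0\le k\le n$,
$$d(P^k\zeta,P^kp_i)=O(\vartheta^{\,n-k}),\qquad d(P^k\zeta,P^{k-n}q_j)=O(\vartheta^{k}).\tag{10}$$
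Let $J$ be the logarithm of the expansion of $DP$ along the unstable line field, and set
$$S_n^{ij}=\sum_{k=0}^{n-1}J(P^k\zeta_n^{ij}).$$

**Lemma 5.1.** *We have $[S_n]\to0$.*

*Proof.* Use smooth coordinates on $D$ in which $DP(o)$ is diagonal. Let $e$ denote the slope of the unstable line field relative to the expanding axis. Both $e\circ P$ and $J$ are smooth functions of the pair $(DP,e)$. If $D$ is small, the first is a uniform contraction in $e$.

Compare two orbit segments in $D$ whose $k$-th points are at distance $d_k$. For some constants $\nu<1$ and $K$, the differences of slopes and of expansions satisfy
$$|\Delta e_{k+1}|\le\nu|\Delta e_k|+K\omega(d_k),\qquad |\Delta J_k|\le K\big(|\Delta e_k|+\omega(d_k)\big).$$
Summing gives
$$\sum_k|\Delta J_k|=O\Big(|\Delta e_0|+\sum_k\omega(d_k)\Big).\tag{11}$$

Compare the first half of the orbit of $\zeta_n^{ij}$ with the orbit of $p_i$, and the second half with the backward orbit of $q_j$. By (10), all the distances involved are $O(\vartheta^{n/2})$.

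In each comparison $|\Delta e_0|\to0$, by continuity of the line field. Also
$$\sum_k\omega(d_k)\le n\,\omega\big(O(\vartheta^{n/2})\big)\longrightarrow0,$$
because $\omega=o(\ell)$. By (11), we get $S_n^{ij}=f_n^i+g_n^j+o(1)$, where $f_n^i$ and $g_n^j$ are the sums along the two separatrix orbits. The lemma follows. ∎

In the model norm, the logarithmic unstable expansion along an orbit segment is exactly $\beta\int dz$. On the unstable lines over $D\setminus\{o\}$, the ratio of the model norm to the norm of $D$ is continuous and positive. Since $\zeta_n^{ij}\to p_i$ and $P^n\zeta_n^{ij}\to q_j$,
$$S_n^{ij}=\beta\,t_n^{ij}+c^i+\tilde c^{\,j}+o(1).$$
Here $c^i,\tilde c^{\,j}$ are constants, and $t_n^{ij}$ is the integral of $dz$ along the orbit segment from $\zeta_n^{ij}$ to $P^n\zeta_n^{ij}$.

Traverse the four segments with alternating orientations, and join their endpoints by short arcs near $p_\pm$ and $q_\pm$. The resulting loop makes $n-n+n-n=0$ turns along $\gamma$, and passes once through the four quadrants. It is therefore homologous to a meridian.

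The joining arcs contribute $o(1)$ to the integral of $dz$. By (2),
$$[S_n]\longrightarrow\pm\beta\sigma\neq0.$$
This contradicts Lemma 5.1, and completes the proof of Theorem B. ∎
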